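\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bS{\mathbb S}\def\bT{\mathbb T}
\def\cV{\mathscr V}\def\cX{\mathscr X}\def\cD{\mathscr D}
\def\cE{\mathscr E}\def\cB{\mathscr B}\def\cU{\mathscr U}
\def\M{\mathsf M}\def\id{\mathrm{id}}\def\eps{\varepsilon}
\def\<{\langle}\def\>{\rangle}\def\wh{\widehat}
\def\Cvar#1{C^{#1\text{-}\mathrm{var}}}

\title{\bf On the existence and uniqueness of\\ an intrinsic pathwise quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
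\maketitle

\begin{abstract}
F\"ollmer's quadratic variation depends on a sequence of partitions, and the paths that admit it do not form a vector space. We remove both defects at once. We construct a bilinear covariation that commutes with all time changes, singular ones included. It is defined on an algebra that contains all continuous paths of finite $2$-variation and almost all paths of every continuous semimartingale. It coincides almost surely with the semimartingale bracket, and It\=o's formula holds for it. We then prove that there is no other such notion: every functional that is parametrization invariant, additive under concatenation, and monotone in the increments arises from our construction, whose only parameters are a constant factor and a Banach limit. Existence and uniqueness hold for the $p^{\text{th}}$ variation for every $p>1$. For the generalized Takagi functions in Schied's counterexample, the intrinsic quadratic variation is $7\zeta(3)t/(2\pi^2\log2)$ and the intrinsic covariation is zero.
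\end{abstract}

\section{Introduction}

The length of a curve is defined without reference to a grid or a parametrization, and the rectifiable curves form a vector space. This paper asks whether quadratic variation can be given the same status, and in how many ways. We discuss the answer first in relation to pathwise It\=o calculus and then in relation to generalized Takagi functions.

\subsection{Contributions to pathwise It\=o calculus}

F\"ollmer~\cite{Foellmer} proved It\=o's formula for every path that has a quadratic variation along a fixed sequence of partitions. Cont and Perkowski~\cite{ContPerkowski} extended the formula to paths with a $p^{\text{th}}$ variation. The theory has two structural defects.

The first is its dependence on the partitions. By choosing them suitably, one can make the quadratic variation of any continuous function vanish~\cite[p.~47]{Freedman}, and one can prescribe that of a typical Brownian path~\cite{DOS}. Cont and Das~\cite{ContDas} and Cont~\cite{Cont} single out classes of paths whose variation is the same along many partitions that are close to uniform in the given parametrization. Definitions through level crossings~\cite{CLPT} or truncated variation~\cite{Lochowski} need no parametrization, but they depend nonlinearly on the path.

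The second defect was found by Schied~\cite{Schied}: the sum of two paths with a quadratic variation need not have one. Two integrators can therefore not always be used together. Das, Kim, and Lim~\cite{DKL} regard this as a fundamental obstacle and ask how much linear structure can be recovered. They construct particular linear spaces of integrators, as did Mishura and Schied~\cite{MS16} before them. These spaces are tied to one partition sequence.

Theorem~\ref{exist thm} gives a variation that has neither defect. Its domain $\cV_p$ is an algebra that is stable under all time changes. Theorem~\ref{partition thm} shows that, on any countable subset of $\cV_p$, it is a variation in F\"ollmer's sense along suitable partitions, so that the existing calculus applies to it. Our main result, Theorem~\ref{unique thm}, characterizes it by three axioms. The axioms involve no partitions, no continuity requirement, and no probability. For $p=2$ they nevertheless force the bracket of every continuous semimartingale, up to one universal constant.

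Several ingredients have a history. Our approximations are those of Russo and Vallois~\cite{RV}. Averaging over scales with an invariant mean is the idea behind Dixmier traces and Connes' quantized calculus~\cite[Chapter~IV]{Connes}. Gimperlein and Goffeng~\cite{GG} study such traces for H\"older functions on the circle, and a correspondence between traces and Banach limits is given in~\cite{SSUZ}. These constructions start from a fixed geometry on the parameter space. What is new in the existence theorem is that the result is the same in every sufficiently fast clock. The uniqueness theorem is a problem of Banach--Ruziewicz type. Its proof uses the local spectral gap theorem of Boutonnet, Ioana, and Salehi Golsefidy~\cite{BISG}, which builds on work of Bourgain and Yehudayoff~\cite{BY}.

\subsection{Contributions to the study of generalized Takagi functions}

Schied~\cite{Schied} considers the class $\cX$ of Faber--Schauder series with coefficients $\pm1$. All of its members have quadratic variation $t$ along the dyadic partitions. His counterexample consists of the function $\wh x$, with all coefficients equal to $1$, and the function $\wh y$, with coefficients $(-1)^m$ in generation $m$. Their dyadic covariation sums oscillate asymptotically between $-t/3$ and $t/3$.

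Proposition~\ref{Takagi prop} shows that this pair has a canonical covariation, namely zero. It also shows that the value $t$ for the quadratic variation of $\wh x$ is a feature of the dyadic grid. Every intrinsic quadratic variation that is normalized on Brownian motion gives $\wh x$ the value $c_*t$, where $c_*\approx0.615$.

\medskip
Section~\ref{results} contains the definitions and results. The proofs follow in Section~\ref{proofs}.

\section{Statement of results}\label{results}

We fix $p>1$ and put $H:=1/p$. The case of It\=o calculus is $p=2$. A \emph{time change} is a continuous nondecreasing map $\tau:[0,1]\to[0,1]$.

\begin{definition}
A continuous nondecreasing function $\phi:[0,1]\to\bR$ is a \emph{clock} for $x\in C[0,1]$ if there is a function $\varrho(u)=C(u^\kappa+u)$, with $C>0$ and $0<\kappa<1$, such that
\begin{equation}\label{clock}
\sum_{i=1}^N|x(t_i)-x(s_i)|^p\le\varrho\Big(N\max_i\big(\phi(t_i)-\phi(s_i)\big)\Big)
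\end{equation}
for all $N$ and all $0\le s_1\le t_1\le s_2\le\dots\le t_N\le1$. We write $\cV_p$ for the set of paths that have a clock.
\end{definition}

A clock remains a clock if we multiply it by a positive constant or add a continuous nondecreasing function. Thus any $x_1,\dots,x_d\in\cV_p$ have a common clock, which can be taken to be a homeomorphism of $[0,1]$. It follows that $F(x_1,\dots,x_d)\in\cV_p$ for every locally Lipschitz $F$. In particular, $\cV_p$ is an algebra. It is stable under time changes, because $\phi\circ\tau$ is a clock for $x\circ\tau$.

Let $\Cvar p$ be the space of continuous paths of finite $p$-variation, where the supremum is taken over all partitions. As is well known, these are the $H$-H\"older functions composed with increasing homeomorphisms. Hence $\Cvar p\subset\cV_p$.

To describe all of $\cV_p$, let $e_{0,0}(t):=(\min\{t,1-t\})^+$ and $e_{m,k}(t):=2^{-m/2}e_{0,0}(2^mt-k)$. Every $y\in C[0,1]$ is the sum of an affine function and the series
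$$\sum_{m=0}^\infty\sum_{k=0}^{2^m-1}2^{m(1/2-H)}\theta_{m,k}e_{m,k},\qquad
\theta_{m,k}=2^{mH}\Big(2y\big(\tfrac{2k+1}{2^{m+1}}\big)-y\big(\tfrac k{2^m}\big)-y\big(\tfrac{k+1}{2^m}\big)\Big).$$

\begin{proposition}\label{FS prop}
The identity is a clock for $y$ if and only if
\begin{equation}\label{moment}
\sup_m2^{-m}\sum_{k=0}^{2^m-1}|\theta_{m,k}|^q<\infty\qquad\text{for some }q>p.
\end{equation}
Thus $\cV_p$ consists of the time changes of the functions satisfying \eqref{moment}.
\end{proposition}

Condition \eqref{moment} describes the Besov space $B^H_{q,\infty}$~\cite{CKR}, but we will not need this fact. Coefficients $\pm1$ give the signed Takagi--Landsberg functions of~\cite{MS19} and, for $p=2$, the class $\cX$.

A \emph{Banach limit} is a positive, shift-invariant linear functional $L$ on $\ell^\infty$ with $L(1,1,\dots)=1$. Given $L$, we define for bounded Borel functions $F$ on $(0,\infty)$
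$$\M_hF(h):=L\bigg(\Big(\frac1{\log2}\int_{2^{-n-1}}^{2^{-n}}F(h)\,\frac{dh}h\Big)_{n\ge0}\bigg).$$
Let $\phi$ be a clock for $x$. Then $x=y\circ\phi$ for a unique continuous function $y$ on $[\phi(0),\phi(1)]$. For $s\le t$ we put
\begin{equation}\label{def}
\<x\>^{\phi,h}_{s,t}:=\frac1h\int_{\phi(s)}^{\phi(t)-h}|y(r+h)-y(r)|^p\,dr,\qquad [x]_t:=\M_h\<x\>_{0,t}^{\phi,h},
\end{equation}
where the integral is zero if $\phi(t)-\phi(s)<h$. The function under $\M_h$ is bounded, by \eqref{UI} below. We write $[x]^L$ when we need to display $L$.

\begin{theorem}[\bfseries Existence]\label{exist thm}
For every $x\in\cV_p$, the function $[x]$ does not depend on the clock. It has the following properties.
\begin{enumerate}[\rm(a)]
\item $[x]$ is continuous and nondecreasing, and
$[x\circ\tau]_t=[x]_{\tau(t)}-[x]_{\tau(0)}$
for every time change $\tau$. In particular, $[x]_t$ depends only on the restriction of $x$ to $[0,t]$.
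\item For $p=2$, the covariation $[x,y]:=\frac12([x+y]-[x]-[y])$ is bilinear on all of $\cV_2\times\cV_2$.
\item Almost every path of a standard fractional Brownian motion $B^H$ belongs to $\cV_p$ and satisfies $[B^H]_t=t\,\mathbb E|B_1^H|^p$ for all $t$ and all $L$.
\item For $p=2$, almost every path of a continuous semimartingale $X$ belongs to $\cV_2$, and $[X]$ equals the semimartingale bracket $\<X\>$ for all $L$.
\end{enumerate}
\end{theorem}

We next relate $[x]$ to F\"ollmer's notion. A \emph{refining sequence} is an increasing sequence $(\bT_n)$ of finite partitions of $[0,1]$ whose mesh tends to zero. The successor of $s<1$ in a partition is denoted by $s'$.

\begin{theorem}[\bfseries Realization by partitions]\label{partition thm}
For every $L$ and every countable set $\mathscr C\subset\cV_p$ there is a refining sequence $(\bT_n)$ such that, for all $x\in\mathscr C$ and uniformly in $t$,
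$$\sum_{s\in\bT_n,\,s<t}|x(s')-x(s)|^p\longrightarrow[x]_t.$$
\end{theorem}

Take $p=2$, any $x=(x_1,\dots,x_d)\in\cV_2^d$, and $f\in C^2(\bR^d)$. We apply Theorem~\ref{partition thm} to the paths $x_i$ and $x_i+x_j$. F\"ollmer's theorem~\cite{Foellmer} then gives
\begin{equation}\label{Ito}
f(x(t))-f(x(0))=\int_0^t\nabla f(x)\,dx+\frac12\sum_{i,j}\int_0^t\partial_i\partial_jf(x)\,d[x_i,x_j],
\end{equation}
where the first integral is a limit of left-point Riemann sums. The partitions may depend on the whole path $x$. By \eqref{Ito}, however, the integral is the same for all sequences that realize the $[x_i,x_j]$. It commutes with time changes and is again an element of $\cV_2$. For even $p$, the formula of~\cite{ContPerkowski} applies in the same way to every $x\in\cV_p$.

We now turn to uniqueness. For $a<b$, let $x^{a,b}(t):=x(a+t(b-a))$.

\begin{definition}
Let $\cD$ be either $\cV_p$ or $\Cvar p$. A map $Q:\cD\to[0,\infty)$ is an \emph{intrinsic $p^{\text{th}}$ variation} if it has the following properties.
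\begin{enumerate}[({A}1)]
\item \emph{Invariance:} $Q(x\circ\tau)=Q(x)$ for every increasing homeomorphism $\tau$ of $[0,1]$.
\item \emph{Additivity:} $Q(x)=Q(x^{0,t})+Q(x^{t,1})$ for $0<t<1$.
\item \emph{Monotonicity:} if finitely many $x_i,y_j\in\cD$ satisfy
$$\sum_i|x_i(t)-x_i(s)|^p\le\sum_j|y_j(t)-y_j(s)|^p\qquad\text{for all }s,t,$$
then $\sum_iQ(x_i)\le\sum_jQ(y_j)$.
\end{enumerate}
\end{definition}

For $p=2$, (A3) says that a $1$-Lipschitz map between Euclidean spaces cannot increase the total quadratic variation of a curve. It holds for every notion obtained by sampling all paths in the same way and taking limits or averages.

\begin{theorem}[\bfseries Uniqueness]\label{unique thm}
The nonzero intrinsic $p^{\text{th}}$ variations on $\cD$ are exactly the maps
$$Q(x)=c\,[x]_1^L,$$
where $c>0$ and $L$ is a Banach limit. Both $c$ and $L$ are determined by $Q$.
\end{theorem}

Theorems~\ref{exist thm} and~\ref{unique thm} have the following immediate consequence.

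\begin{corollary}
Every intrinsic quadratic variation on $\Cvar2$ extends uniquely to an intrinsic quadratic variation $Q$ on $\cV_2$. There is a constant $c\ge0$ such that $Q(X)=c\<X\>_1$ almost surely for every continuous semimartingale $X$.
\end{corollary}

By Lorentz's theorem on almost convergence~\cite{Lorentz}, $[x]_t^L$ is independent of $L$ if and only if
$$\frac1{N\log2}\int_{2^{-n-N}}^{2^{-n}}\<x\>_{0,t}^{\phi,h}\,\frac{dh}h$$
converges as $N\to\infty$, uniformly in $n$, to a constant. In that case the limit is the only value that the axioms permit after normalization. This happens for semimartingales, and also for the functions in Schied's counterexample.

\begin{proposition}\label{Takagi prop}
Let $p=2$. For $a\in\ell^\infty$ put $x_a:=\sum_{m\ge0}a_m\sum_{k=0}^{2^m-1}e_{m,k}$. Then
$$[x_a,x_b]_t=c_*\,L\big((a_mb_m)_m\big)\,t,\qquad c_*:=\frac{7\zeta(3)}{2\pi^2\log2}.$$
In particular, $[\wh x]_t=[\wh y]_t=c_*t$ and $[\wh x,\wh y]_t=0$ for every $L$.
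\end{proposition}

For comparison, an element of $\cX$ with independent fair signs almost surely has quadratic variation $t$ along all shifted uniform grids~\cite{Cont}, and hence satisfies $[x]_t=t$.

\begin{remark}[\bfseries Two limitations that cannot be removed]\label{limits}
(a) No nonzero intrinsic quadratic variation on $\cD$ is Borel measurable for the uniform topology. A nonconstructive ingredient such as $L$ is therefore necessary.

(b) Formula \eqref{Ito} only defines integrals of gradients. There is no bilinear form $I(x,y)$ on $\Cvar2$ that satisfies (A1) and (A2) for pairs of paths and equals $\int_0^1x\,dy$ whenever $x$ or $y$ is smooth.
\end{remark}

\section{Proofs}\label{proofs}

The letter $C$ denotes constants that may change from line to line. We write $|A|$ for the Lebesgue measure of $A\subset\bR$.

\subsection{Proof of Proposition~\ref{FS prop}}

We prove the required estimates in a weighted form that will be used again for Theorem~\ref{unique thm}. Let $\bS:=\bR/\bZ$, with distance $|s-s'|$. We equip $Z:=\bS\times(0,\infty)$ with the hyperbolic distance $d$, given by
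\begin{equation}\label{hyp}
2\cosh d\big((s,h),(s',h')\big)=\frac{|s-s'|^2+h^2+h'^2}{hh'}.
\end{equation}
The function $\log h$ is $1$-Lipschitz on $Z$. For a function $x$ on $\bS$ we put $\delta x(s,h):=x(s+h)-x(s)$.

We call $W:Z\to[1,\infty)$ a \emph{weight} if, for some $\gamma>0$ and $q>p$,
$$\log\big(h^{H-1/2}W\big)\text{ is $(\tfrac12-\gamma)$-Lipschitz}\qquad\text{and}\qquad\sup_{h\le1}\int_\bS W(s,h)^q\,ds<\infty.$$
The constant $1$ is a weight. A weight changes only by a bounded factor over bounded distances. Put $z_{m,k}:=(k2^{-m},2^{-m})$ and $w_{m,k}:=W(z_{m,k})$ for $0\le k<2^m$. A family $(a_{m,k})$ of functions on $\bS$ is \emph{$W$-admissible} if there is a constant $A$ such that $a_{m,k}(s)=0$ for $|s-k2^{-m}|>A2^{-m}$ and
$$\|a_{m,k}\|_\infty\le Aw_{m,k}2^{-mH},\qquad\operatorname{Lip}(a_{m,k})\le Aw_{m,k}2^{m(1-H)}.$$

\begin{lemma}\label{weight lemma}$ $
\begin{enumerate}[\rm(a)]
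\item If $(a_{m,k})$ is $W$-admissible, then
\begin{equation}\label{basic}
\sum_k|\delta a_{m,k}(s,h)|\le Ch^HW(s,h)\,2^{-\gamma|m+\log_2h|}.
\end{equation}
The series $x=\sum a_{m,k}$ converges uniformly, and $|\delta x|\le Ch^HW$. The constants depend only on $A$ and $\gamma$.
\item If $|\delta x|\le Ch^HW$ for a weight $W$, then the identity is a clock for $x$.
\item If $(\theta_{m,k})$ satisfies \eqref{moment}, there is a weight with $|\theta_{m,k}|\le w_{m,k}$ for all $m,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (c) we write $r:=2^mh$.

(a) For given $m$, only boundedly many $k$ have $\delta a_{m,k}(s,h)\ne0$. For these, \eqref{hyp} gives $e^{d((s,h),z_{m,k})}\le C\max\{r,1/r\}$, and hence
$$w_{m,k}2^{-mH}\le Ch^HW(s,h)\,r^{-1/2}\max\{r,1/r\}^{1/2-\gamma}.$$
Since $|\delta a_{m,k}|\le2Aw_{m,k}2^{-mH}\min\{1,r\}$, we obtain \eqref{basic}. Comparing $z_{m,k}$ with $z_{0,0}$ shows that $w_{m,k}2^{-mH}=O(2^{-\gamma m})$, so the series converges uniformly. The bound on $\delta x$ follows by summing \eqref{basic} over $m$.

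(b) Consider intervals $[s_i,t_i]$ as in \eqref{clock}, of length at most $\lambda$. If $2^{-n-1}<t_i-s_i\le2^{-n}$, then
$$|x(t_i)-x(s_i)|^q\le C2^{-n(qH-1)}\int_{s_i}^{t_i}W(s,2^{-n})^q\,ds.$$
Summing first over these $i$ and then over $n$ with $2^{-n}<2\lambda$ gives $\sum_i|x(t_i)-x(s_i)|^q\le C\lambda^{qH-1}$. By H\"older's inequality, $\sum_i|x(t_i)-x(s_i)|^p\le C(N\lambda)^{1-p/q}$.

(c) Choose $0<\gamma<1-H$ with $q(H-\gamma)>1$, and put $\eta:=\frac12-\gamma$. Then $\eta>|H-\frac12|$ and $2\eta q>1$. Define
$$W(s,h):=1\vee\sup_{m,k}|\theta_{m,k}|\,(2^mh)^{1/2-H}e^{-\eta d((s,h),z_{m,k})}.$$
By \eqref{hyp},
$$\int_\bS e^{-\eta qd((s,h),z_{m,k})}\,ds\le C\max\{h,2^{-m}\}\min\{r,1/r\}^{\eta q}.$$
We bound the supremum in $W^q$ by the sum and use \eqref{moment}. Generation $m$ then contributes to $\int W^q\,ds$ at most $Cr^{q(1-H-\gamma)}$ if $r\le1$, and at most $Cr^{1-q(H-\gamma)}$ if $r>1$. The sum over $m$ is bounded uniformly in $h$. Finally, $\log(h^{H-1/2}W)$ is a supremum of $\eta$-Lipschitz functions. As it is finite somewhere, it is finite everywhere and $\eta$-Lipschitz.
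\end{proof}

\begin{proof}[Proof of Proposition~\ref{FS prop}]
If \eqref{moment} holds, choose $W$ by Lemma~\ref{weight lemma}(c). The functions $2^{m(1/2-H)}\theta_{m,k}e_{m,k}$ are $W$-admissible, so the identity is a clock by parts (a) and (b).

Conversely, let the identity be a clock. By \eqref{clock}, the sum of $2^{-m}|\theta_{m,k}|^p$ over any $N$ indices $k$ is at most $C(N2^{-m})^\kappa$. The $N^{\text{th}}$ largest of the numbers $|\theta_{m,k}|^p$ in generation $m$ is therefore at most $C(N2^{-m})^{\kappa-1}$. This gives \eqref{moment} for $p<q<p/(1-\kappa)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{exist thm} and~\ref{partition thm}}

The functional $\M$ is linear, and $\M_hF(h)$ lies between the lower and upper limits of $F$ at $0$. It is also dilation invariant:
\begin{equation}\label{dilation}
\M_hF(ch)=\M_hF(h)\qquad\text{for }c>0.
\end{equation}
Indeed, $\int_{2^{-n-1}}^{2^{-n}}(F(ch)-F(h))\,\frac{dh}h=b_n-b_{n+1}$ for the bounded sequence $b_n:=\int_{2^{-n}}^{c2^{-n}}F(h)\,\frac{dh}h$.

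Let $\phi$ be a clock for $x=y\circ\phi$, fix $t$, and put $J:=[\phi(0),\phi(t)]$. On $J$, the function $y$ satisfies \eqref{clock} with the identity as clock. Write $y(I)$ for its increment over an interval $I$.

Suppose that to each $s$ in a bounded measurable set $A$ we assign, measurably, an interval $I(s)\subset J$ of length at most $\lambda h$. Suppose also that $I(s)$ and $I(s')$ have disjoint interiors whenever $s-s'\in h\bZ\setminus\{0\}$. With $N(u):=\#(A\cap(u+h\bZ))$, \eqref{clock} and the concavity of $\varrho$ give
\begin{equation}\label{offset}
\frac1h\int_A|y(I(s))|^p\,ds\le\frac1h\int_0^h\varrho\big(N(u)\lambda h\big)\,du\le\varrho(\lambda|A|).
\end{equation}
Put $D(r,h):=h^{-1}|y(r+h)-y(r)|^p$ if $r,r+h\in J$, and $D(r,h):=0$ otherwise. A special case of \eqref{offset} is
\begin{equation}\label{UI}
\int_AD(r,h)\,dr\le\varrho(|A|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{exist thm}]
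\emph{Independence of the clock.} If $\phi$ and $\phi_1$ are clocks, it suffices to compare each of them with $\psi:=\phi+\phi_1+\id$. Put $[a,b]:=[\psi(0),\psi(t)]$. The function $g:=\phi\circ\psi^{-1}$ is nondecreasing and $1$-Lipschitz, and it maps $[a,b]$ onto $J$. Let
$$U_h(s):=h^{-H}\big(y(g(s+h))-y(g(s))\big)\quad\text{for }a\le s\le b-h,$$
and $U_h(s):=0$ otherwise. With norms in $L^p[a,b]$, we must show that
\begin{equation}\label{goal}
\M_h\|U_h\|_p^p=\M_h\int_JD(r,h)\,dr.
\end{equation}
A change of variables and \eqref{UI} give, for Borel sets $A\subset[a,b]$,
\begin{equation}\label{cov}
\int_Ag'(s)D(g(s),h)\,ds\le\varrho(|g(A)|)\le\varrho\Big(\int_Ag'(s)\,ds\Big).
\end{equation}

Fix $\eps\in(0,1)$ and put $c(s):=\eps(\lfloor g'(s)/\eps\rfloor-1)^+$. This function takes finitely many values and satisfies $0\le g'-c\le2\eps$. Moreover, $c\le g'-\eps$ wherever $c>0$. Let $G_h$ be the set of $s\in[a,b-h]$ with
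$$c(s)h\le g(s+h)-g(s)\le(c(s)+3\eps)h,$$
and let $N_h:=[a,b]\setminus G_h$. Almost every $s$ lies in $G_h$ for all small $h$, so $|N_h|\to0$ as $h\to0$. Define
$$V_h(s):=h^{-H}\big(y(g(s)+c(s)h)-y(g(s))\big)$$
if $g(s)+c(s)h\in J$, and $V_h(s):=0$ otherwise. Then $V_h=0$ where $c=0$, and $|V_h|^p=c\,D(g,ch)$ elsewhere.

We apply \eqref{offset} to the intervals $[g(s)+c(s)h,g(s+h)]$ on $G_h$, and to $[g(s),g(s+h)]$ on $N_h\cap[a,b-h]$. We also apply \eqref{cov} once for each nonzero value of $c$. This yields
$$\int_{G_h}|U_h-V_h|^p\le\varrho(3\eps(b-a)),\quad\int_{N_h}|U_h|^p\le\varrho(|N_h|),\quad\int_{N_h}|V_h|^p\le\frac{\varrho(|N_h|)}\eps.$$
Since also $\|U_h\|_p^p\le\varrho(b-a)$, the difference $\M_h\|U_h\|_p^p-\M_h\|V_h\|_p^p$ tends to zero with $\eps$.

Using \eqref{dilation} on each level set of $c$, we get
$$\M_h\|V_h\|_p^p=\M_h\int_a^bc(s)D(g(s),h)\,ds.$$
On the other hand, $\int_JD(r,h)\,dr=\int_a^bg'(s)D(g(s),h)\,ds$. Splitting according to whether $g'>\sqrt\eps$ and using \eqref{cov}, we find
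$$0\le\int_a^b(g'-c)D(g,h)\,ds\le2\sqrt\eps\,\varrho(|J|)+\varrho\big(\sqrt\eps(b-a)\big).$$
Letting $\eps\to0$ proves \eqref{goal}.

(a) By \eqref{UI}, we have $0\le\<x\>_{0,t}^{\phi,h}-\<x\>_{0,s}^{\phi,h}-\<x\>_{s,t}^{\phi,h}\le\varrho(h)$. Therefore
$$0\le[x]_t-[x]_s=\M_h\<x\>_{s,t}^{\phi,h}\le\varrho(\phi(t)-\phi(s)).$$
The formula for time changes follows from $\<x\circ\tau\>_{0,t}^{\phi\circ\tau,h}=\<x\>_{\tau(0),\tau(t)}^{\phi,h}$. For the last assertion take $\tau(s)=s\wedge t$.

(b) Any finitely many paths have a common clock, and for a fixed clock \eqref{def} is a quadratic form in $x$.

(c) The correlation of two increments of $B^H$ of length $h$ with starting points at distance $uh$ is $O((1+u)^{2H-2})$. For jointly Gaussian standard variables $\xi,\xi'$ and $r>0$, Gebelein's inequality~\cite{Gebelein} gives $|\operatorname{Cov}(|\xi|^r,|\xi'|^r)|\le C_r|\mathbb E\xi\xi'|$. Hence there is $\sigma>0$ such that, for $q>p$,
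$$2^{-m}\sum_{k=0}^{2^m-1}\big|2^{mH}\big(B^H_{(k+1)2^{-m}}-B^H_{k2^{-m}}\big)\big|^q$$
has constant mean and variance $O(2^{-\sigma m})$. By the Borel--Cantelli lemma, \eqref{moment} holds almost surely, so the identity is a clock. In the same way, $\<B^H\>_{0,t}^{\id,h}$ has mean $(t-h)^+\mathbb E|B_1^H|^p$ and variance $O(h^\sigma)$. The sequence to which $L$ is applied in \eqref{def} thus converges almost surely to $t\,\mathbb E|B_1^H|^p$ for all rational $t$. Continuity of $[B^H]$ gives the claim.

(d) Write $X=X_0+M+A$, with $M$ a continuous local martingale, $M_0=0$, and $A$ continuous and of finite variation. By the Dambis--Dubins--Schwarz theorem, $M=B\circ\<M\>$ for a Brownian motion $B$, possibly on a product extension of the probability space. We apply (c) to the Brownian motions $N^{-1/2}B(N\,\cdot)$, $N\in\mathbb N$, and then (a) to $\tau=\<M\>/N$ on the event $\{\<M\>_1\le N\}$. This gives $M\in\cV_2$ and $[M]=\<M\>$ almost surely. The variation function of $A$ is a clock in which $A$ is Lipschitz, so $[A]=0$. The Cauchy--Schwarz inequality now gives $[X]=[M]$.
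\end{proof}

\begin{proof}[Proof of Theorem~\ref{partition thm}]
By induction, it suffices to treat finitely many paths $x_1,\dots,x_d$ and to show that any given partition has a refinement of arbitrarily small mesh whose sums are uniformly within a given $\eps$ of the $[x_i]$. After a homeomorphic time change, we may assume that the identity is a common clock, with a common function $\varrho$.

First refine the given partition into $K$ cells of length at most $\lambda$. For a cell $[a,b]$ and $0\le u<h\le b-a$, let $\Sigma_i(h,u)$ be the sum of the $p^{\text{th}}$ powers of the absolute increments of $x_i$ along
$$\{a,b\}\cup\big((u+h\bZ)\cap[a,b]\big).$$
By \eqref{clock},
$$0\le\Sigma_i(h,u)\le\varrho(3\lambda),\qquad0\le\frac1h\int_0^h\Sigma_i(h,u)\,du-\<x_i\>_{a,b}^{\id,h}\le2\varrho(h).$$
It follows that the vector $([x_i]_b-[x_i]_a)_{i\le d}$ lies in the closed convex hull of the vectors $(\Sigma_i(h,u))_{i\le d}$. We can therefore choose $(h,u)$ at random in such a way that each $\mathbb E\Sigma_i$ is within $\lambda/K$ of $[x_i]_b-[x_i]_a$.

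Do this independently in all cells. For each $i$, the variances of the $K$ sums add up to at most $\varrho(3\lambda)([x_i]_1+\lambda)$. If $\lambda$ is small, Kolmogorov's maximal inequality provides an outcome for which the error is less than $\eps/2$ at all endpoints of cells and for all $i$. Within a cell, both the sum and $[x_i]$ increase by at most $\varrho(3\lambda)$, which is less than $\eps/2$ for small $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{unique thm}}

We will regard $Q$ as a positive linear functional on the span of the functions $|\delta x|^p$. The first lemma shows that this span is large, so that $Q$ becomes an invariant mean on functions on $Z$. The second lemma will identify that mean. The coloring argument in the next proof follows an idea from Assouad's embedding theorem~\cite{Assouad}.

\begin{lemma}\label{density}
Let $W$ be a weight, and let $f:Z\to\bR$ be such that $f/(hW^p)$ is bounded and uniformly continuous. For every $\eps>0$ there are finitely many $x_j\in C(\bS)$ with $|\delta x_j|\le Ch^HW$, and signs, such that
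$$\Big|f-\sum_j\pm|\delta x_j|^p\Big|\le\eps hW^p$$
for all $s$ and all sufficiently small $h$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $f=\sum_{m,k}|\delta a_{m,k}|^p$ with $(a_{m,k})$ admissible.} Let $h\le1/8$. For $m\ge6$ and $0\le k<2^m$ we use the local coordinates
$$u:=2^ms-k\in[-2^{m-1},2^{m-1})\pmod{2^m},\qquad v:=u+2^mh.$$
The functions $(1-|u|)^+\big(1-|\log_2(v-u)-3|\big)^+$ add up to one when summed over these $m$ and $k$. Multiplying $f$ by them, we can write
$$f=\sum_{m\ge6}\sum_k2^{-m}w_{m,k}^pF_{m,k}(u,v),$$
where the $F_{m,k}$ are continuous and vanish outside $\Omega:=(-1,1)\times(3,17)$. By the assumptions on $f$ and $W$, they are uniformly bounded and equicontinuous. They thus form a relatively compact subset of $C_0(\Omega)$.

For Lipschitz functions $\alpha$ and $\beta$ supported in $[-1,1]$ and $[3,17]$, respectively, put
$$\Psi_{\alpha,\beta}(u,v):=|\beta(v)-\alpha(u)|^p-|\alpha(u)|^p-|\beta(v)|^p.$$
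These functions span a dense subspace of $C_0(\Omega)$. Indeed, if $\alpha$ and $\beta$ increase to the indicators of open intervals $I$ and $I'$, then $\Psi_{\alpha,\beta}$ converges boundedly to $-2\cdot\mathbf 1_{I\times I'}$. A finite signed measure on $\Omega$ that annihilates all $\Psi_{\alpha,\beta}$ is therefore zero.

By compactness, there are finitely many pairs $(\alpha_i,\beta_i)$ and bounded coefficients $c_{m,k,i}$ with $\|F_{m,k}-\sum_ic_{m,k,i}\Psi_{\alpha_i,\beta_i}\|_\infty\le\eps$. For given $(s,h)$, only boundedly many $(m,k)$ have $(u,v)\in\Omega$, and for these $z_{m,k}$ is at bounded distance from $(s,h)$. Replacing each $F_{m,k}$ by its approximation thus changes $f$ by at most $C\eps hW^p$, with $C$ independent of $\eps$.

Let $\alpha_{m,k}$ be the periodization of $t\mapsto w_{m,k}2^{-mH}\alpha(2^mt-k)$, and define $\beta_{m,k}$ likewise. Then
$$2^{-m}w_{m,k}^p\Psi_{\alpha,\beta}(u,v)=|\delta\alpha_{m,k}+\delta\beta_{m,k}|^p-|\delta\alpha_{m,k}|^p-|\delta\beta_{m,k}|^p.$$
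To see this, note that both sides vanish unless each of the two disjoint supports contains one of $s$ and $s+h$. Since $h\le1/8$ and $m\ge6$, it is then $s$ that lies in the support of $\alpha_{m,k}$, and the two sides agree. We now split the $c_{m,k,i}$ into positive and negative parts and absorb their $p^{\text{th}}$ roots into the functions. The approximation of $f$ becomes a finite signed sum of functions $\sum_{m,k}|\delta a_{m,k}|^p$. Each family $(a_{m,k})$ is $W$-admissible, and $a_{m,k}$ is supported in $2^{-m}(k+[-1,17])$.

\emph{Step 2: approximation of one such sum.} Let $R\ge6$ be an integer. Give each index $(m,k)$ with $m\ge R$ the color $(m\bmod R,\ k\bmod2^R)$. For each color $j$, let $x_j$ be the sum of the $a_{m,k}$ of that color. By Lemma~\ref{weight lemma}(a), $|\delta x_j|\le Ch^HW$.

Fix $(s,h)$ with $h\le2^{-2R}$. Call $(m,k)$ \emph{near} if $|m+\log_2h|<R/2$, and \emph{far} otherwise. All uncolored indices are far. Two near indices of the same color have the same $m$. If they are distinct, their supports are at distance at least $(2^R-18)2^{-m}>h$. So each color has at most one near index with $\delta a_{m,k}(s,h)\ne0$.

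For real numbers $b_0,b_1,\dots$ with $\sum_i|b_i|\le B$, we have
$$\Big|\,\big|\textstyle\sum_ib_i\big|^p-\sum_i|b_i|^p\Big|\le(p+1)B^{p-1}\sum_{i\ge1}|b_i|.$$
We apply this in each color, taking for $b_0$ the nonzero near term, or zero if there is none. With \eqref{basic} we obtain
$$\Big|\sum_j|\delta x_j|^p-\sum_{m,k}|\delta a_{m,k}|^p\Big|\le C(h^HW)^{p-1}\sum_{\text{far}}|\delta a_{m,k}|\le C2^{-\gamma R/2}hW^p.$$
Here $C$ does not depend on $R$, so it remains to take $R$ large.
\end{proof}

A smooth orientation-preserving diffeomorphism $g$ of $\bS$ acts on $Z$ by
$$\tilde g(s,h):=(g(s),g'(s)h).$$
This action preserves the measure $d\mu:=h^{-2}\,ds\,dh$ and commutes with dilations of $h$. We identify $Z$ with $(\bR^2\setminus\{0\})/\{\pm1\}$ through $(s,h)\mapsto\pm h^{-1/2}(\cos\pi s,\sin\pi s)$. A matrix $g\in G:=SL_2(\bR)$ acts on the lines through the origin. It thus defines a diffeomorphism of $\bS$, whose derivative at the line $\bR v$ is $|v|^2/|gv|^2$. Hence $\tilde g$ is the linear action of $g$. Put $Z_n:=\bS\times(2^{-n-1},2^{-n}]$.

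We use the following case of~\cite[Theorem~A]{BISG}. \emph{For every compact set $K\subset G$ with nonempty interior there are a finite set $\Gamma\subset SL_2(\mathbb Q)$ and a constant $C$ such that, with respect to Haar measure,}
\begin{equation}\label{gap}
\|\xi\|_{L^2(K)}\le C\sum_{g\in\Gamma}\|\xi(g^{-1}\,\cdot)-\xi\|_{L^2(K)}\qquad\text{\emph{for all $\xi\in L^2(G)$ with }}\int_K\xi=0.
\end{equation}
Only the values of $\xi$ on a compact set occur in \eqref{gap}, so it also holds for bounded $\xi$. The passage from a spectral gap to uniqueness of invariant means is classical; see~\cite{Rosenblatt}. We need a version with bounds that are uniform over all scales.

\begin{lemma}\label{coboundary}
There are a finite set $\Gamma\subset G$ and a constant $C$ with the following property. For $n\ge0$, let $f$ be a bounded Borel function that vanishes outside $Z_n\cup Z_{n+1}$ and satisfies $\int f\,d\mu=0$. Then
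$$f=\sum_{g\in\Gamma}(f_g\circ\tilde g-f_g)\qquad\text{a.e.},$$
where the $f_g$ are Borel functions that vanish outside $Z_n\cup Z_{n+1}$ and satisfy $|f_g|\le C\|f\|_\infty$.
\end{lemma}

\begin{proof}
The action commutes with dilations, so we may take $n=0$. Put $Y:=Z_0\cup Z_1$. Let $K$ be the set of matrices
$$\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{pmatrix}\begin{pmatrix}r&0\\0&1/r\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad0\le\vartheta\le2\pi,\quad1\le r\le2,\quad0\le u\le1.$$
In these coordinates, Haar measure is $r\,dr\,d\vartheta\,du$. The equivariant map $P(g):=\tilde g(0,1)=(\vartheta/\pi,r^{-2})$ therefore sends Haar measure on $K$ to a multiple of $\mu|_Y$.

For a Borel set $A\subset Z$, apply \eqref{gap} to $\xi=\mathbf 1_A\circ P-\mu(A\cap Y)/\mu(Y)$ and square. The result is
$$\min\{\mu(Y\cap A),\mu(Y\setminus A)\}\le C\sum_{g\in\Gamma}\int_Y|\mathbf 1_A\circ\tilde g^{-1}-\mathbf 1_A|\,d\mu.$$
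Now let $\xi$ be a bounded Borel function on $Z$, with median $\xi_0$ on $Y$. Taking $A=\{\xi>\lambda\}$ and integrating over $\lambda$ gives
$$\Big|\int f\xi\,d\mu\Big|\le\|f\|_\infty\int_Y|\xi-\xi_0|\,d\mu\le C\|f\|_\infty\sum_{g\in\Gamma}\int_Y|\xi\circ\tilde g^{-1}-\xi|\,d\mu.$$
So $(\xi\circ\tilde g^{-1}-\xi)_{g\in\Gamma}\mapsto\int f\xi\,d\mu$ is a well-defined functional on a subspace of $L^1(Y)^\Gamma$, of norm at most $C\|f\|_\infty$. By the Hahn--Banach theorem it is represented by functions $f_g\in L^\infty(Y)$ with this bound. We extend them by zero. Since $\mu$ is invariant, $\int f\xi\,d\mu=\int\sum_g(f_g\circ\tilde g-f_g)\,\xi\,d\mu$ for all $\xi$.
\end{proof}

Let $\cB$ be the space of Borel functions $f$ on $Z$ for which $f/h$ is bounded. For $f\in\cB$ put
$$\|f\|_*:=\limsup_{h\to0}\sup_s\frac{|f(s,h)|}h,\qquad If:=\Big(\frac1{\log2}\int_{Z_n}f\,d\mu\Big)_{n\ge0}\in\ell^\infty.$$

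\begin{lemma}\label{mean}
Let $\Phi$ be a positive linear functional on $\cB$ with $\Phi(f\circ\tilde g)=\Phi(f)$ for all $g\in G$. Suppose that $\Phi(f)=0$ whenever $f=0$ a.e.\ on $\bS\times(0,h_0)$ for some $h_0>0$. Then $\Phi(f)=\ell(If)$ for a positive shift-invariant linear functional $\ell$ on $\ell^\infty$.
\end{lemma}

\begin{proof}
Suppose first that $f=\sum_{n\ge0}f_n$, where $f_n$ vanishes outside $Z_n\cup Z_{n+1}$, has integral zero, and satisfies $|f_n|\le C2^{-n}$. Apply Lemma~\ref{coboundary} to each $f_n$. The functions $F_g:=\sum_n(f_n)_g$ belong to $\cB$, and $f=\sum_{g\in\Gamma}(F_g\circ\tilde g-F_g)$ a.e. Hence $\Phi(f)=0$.

For $a\in\ell^\infty$ put $f^a:=h\sum_na_n\mathbf 1_{Z_n}$, so that $If^a=a$, and define $\ell(a):=\Phi(f^a)$. This functional is positive and vanishes on finitely supported sequences. For $f\in\cB$, the preceding paragraph applies to $f\mathbf 1_{\{h\le1\}}-f^{If}$ and gives $\Phi(f)=\ell(If)$. It also applies to $h\sum_na_n(\mathbf 1_{Z_n}-\mathbf 1_{Z_{n+1}})$ and gives $\ell(a_0,a_1,\dots)=\ell(0,a_0,a_1,\dots)$. Thus $\ell$ is shift invariant.
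\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique thm}]
The map $x\mapsto[x]_1^L$ satisfies (A1) and (A2) by Theorem~\ref{exist thm}(a). It satisfies (A3) because finitely many paths have a common clock. Conversely, let $Q$ be an intrinsic $p^{\text{th}}$ variation.

\emph{Step 1: linearization.} By (A3), the assignment
$$\Lambda:\ \sum_i|x_i(t)-x_i(s)|^p-\sum_j|y_j(t)-y_j(s)|^p\ \longmapsto\ \sum_iQ(x_i)-\sum_jQ(y_j)$$
is well defined, additive, and positive on the vector space of such functions of $(s,t)$. For $f\ge0$, the map $c\mapsto\Lambda(cf)$ is additive and monotone, so $\Lambda$ is linear. In particular, $Q(cx)=|c|^pQ(x)$. The inequalities $|a+b|^p\le\lambda^{1-p}|a|^p+(1-\lambda)^{1-p}|b|^p$, $0<\lambda<1$, now show that $Q^{1/p}$ is a seminorm.

By (A2), $Q(\id)=2^{1-p}Q(\id)$, and so $Q(\id)=0$. By (A3), $Q$ vanishes on all Lipschitz functions. Subtracting an affine function therefore does not change $Q$, and it suffices to consider paths on $\bS$.

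Let $\cE$ be the span of the functions $|\delta x|^p$ on $Z$, where $x\in\cD$ and $x(0)=x(1)$. Let $\cE_0\subset\cE\cap\cB$ be the span of those for which $x$ is $H$-H\"older. Any two distinct points of $\bS$ form a pair $\{s,s+h\}$ with $h\le1/2$. So $\Lambda$ defines a functional on $\cE$, and $\Lambda(f)\ge0$ if $f\ge0$ for $h\le1/2$. In fact,
\begin{equation}\label{germ}
\Lambda(f)\ge0\qquad\text{if $f\in\cE$ and $f\ge0$ for all small $h$.}
\end{equation}
To see this, add to $f$ a large multiple of $|\delta\cos(2\pi\,\cdot)|^p+|\delta\sin(2\pi\,\cdot)|^p$, on which $\Lambda$ vanishes.

\emph{Step 2: extension and invariance.} Let $\cU$ be the closure of $\cE_0$ in $\cB$ for the seminorm $\|\cdot\|_*$. By Lemma~\ref{density} with $W=1$, it contains every $f$ for which $f/h$ is bounded and uniformly continuous. In particular, some $f_0\in\cE_0$ satisfies $f_0\ge h$ for small $h$. From \eqref{germ} we get $\Lambda(f)\le\Lambda(f_0)\|f^+\|_*$ on $\cE_0$. Hence $\Lambda|_{\cE_0}$ extends to a positive continuous functional $\bar\Lambda$ on $\cU$.

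Let $g\in G$, and let $x$ be $H$-H\"older on $\bS$. Cutting $x\circ g$ at $g^{-1}(0)$ and using (A1) and (A2), we see that $Q(x\circ g)=Q(x)$. Since $g(s+h)=g(s)+g'(s)h+O(h^2)$, we also have
$$\big\||\delta(x\circ g)|^p-|\delta x|^p\circ\tilde g\big\|_*=0.$$
Composition with $\tilde g$ is bounded for $\|\cdot\|_*$. It follows that $f\circ\tilde g\in\cU$ and $\bar\Lambda(f\circ\tilde g)=\bar\Lambda(f)$ for all $f\in\cU$.

\emph{Step 3: smoothing.} For $0<\eps<1/2$, choose a smooth probability density $\chi$ supported in $[-\eps,\eps]\times[1-\eps,1+\eps]$. For $f\in\cB$ put
$$S_\eps f(s,h):=\iint\chi(u,v)f(s+uh,vh)\,du\,dv.$$
After the substitution $(s',h')=(s+uh,vh)$, derivatives in $s$ and $h$ fall on the kernel. This shows that $S_\eps f$ has bounded first derivatives. Thus $S_\eps f/h$ is bounded and Lipschitz for $d$, and $S_\eps f\in\cU$.

Let $g\in G$ and $h_1:=g'(s)h$. We have
$$S_\eps(f\circ\tilde g)(s,h)=\iint\chi(u,v)f\big(g(s)+u_1h_1,v_1h_1\big)\,du\,dv,$$
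where, for a lift of $g$ to $\bR$,
$$u_1=\frac{g(s+uh)-g(s)}{h_1},\qquad v_1=v\,\frac{g'(s+uh)}{g'(s)}.$$
As $h\to0$, the diffeomorphism $(u,v)\mapsto(u_1,v_1)$ tends to the identity in $C^1$ on compact sets, uniformly in $s$. The image of the density $\chi$ therefore tends to $\chi$ in $L^1$. Hence
$$\|S_\eps(f\circ\tilde g)-(S_\eps f)\circ\tilde g\|_*=0.$$
So $\Phi:=\bar\Lambda\circ S_\eps$ satisfies the assumptions of Lemma~\ref{mean}. We obtain positive shift-invariant functionals $\ell_\eps$ with $\bar\Lambda(S_\eps f)=\ell_\eps(If)$. Their norms are $\bar\Lambda(S_\eps h)\le2\Lambda(f_0)$.

\emph{Step 4: paths of finite $p$-variation.} Let $\ell$ be a weak$^*$ cluster point of the $\ell_\eps$ as $\eps\to0$. Then $\ell=cL$ for some $c\ge0$ and some Banach limit $L$. If $x$ is $H$-H\"older on $\bS$ and $f=|\delta x|^p$, then $\|S_\eps f-f\|_*\le C\eps^H$. Moreover, $h^{-1}\int_\bS f\,ds=\<x\>_{0,1}^{\id,h}+O(h)$. Consequently,
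$$Q(x)=\bar\Lambda(f)=\ell(If)=c\,[x]_1^L.$$
By Step~1 and (A1), the identity $Q(x)=c\,[x]_1^L$ holds on all of $\Cvar p$.

\emph{Step 5: the space $\cV_p$.} Let $\cD=\cV_p$ and $x\in\cV_p$. By (A1), Step~1, and Proposition~\ref{FS prop}, we may assume that $x(0)=x(1)=0$ and that the coefficients of $x$ satisfy \eqref{moment}. Choose $\lambda>1$ with $q/\lambda>p$. Lemma~\ref{weight lemma}(c) gives a weight with $|\theta_{m,k}|^\lambda\le w_{m,k}$. Lemma~\ref{density}, applied to $2hW^p$, and Lemma~\ref{weight lemma}(b) give $f_W\in\cE$ with $f_W\ge hW^p$ for small $h$.

Let $x_T$ be obtained from $x$ by deleting the coefficients with $|\theta_{m,k}|>T$. These coefficients are bounded by $T^{1-\lambda}w_{m,k}$. By Lemma~\ref{weight lemma}(a), $x_T$ is $H$-H\"older and $|\delta(x-x_T)|\le CT^{1-\lambda}h^HW$, with $C$ independent of $T$. By \eqref{germ},
$$Q(x-x_T)\le CT^{p(1-\lambda)}\Lambda(f_W)\longrightarrow0\qquad\text{as }T\to\infty.$$
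Since $Q^{1/p}$ is a seminorm, $Q(x_T)\to Q(x)$. The same argument applies to the intrinsic variation $c[\,\cdot\,]_1^L$. Step~4 therefore gives $Q(x)=c\,[x]_1^L$.

\emph{Step 6: $Q$ determines $c$ and $L$.} Suppose that $Q=c[\,\cdot\,]_1^L$. Then $Q$ determines $cL(If)$ for $f\in\cE_0$ and, by continuity, for $f\in\cU$. Let $\beta$ be a smooth probability density supported in $(0,1)$. For $a\in\ell^\infty$, the function $f:=h\sum_{n\ge0}a_n\beta(-\log_2h-n)$ belongs to $\cU$ and satisfies $If=a$. So $Q$ determines $cL$, and hence $c$ and, if $c>0$, also $L$. In particular, $Q\ne0$ if $c>0$.
\end{proof}

\subsection{Proofs of Proposition~\ref{Takagi prop} and of Remark~\ref{limits}}

\begin{proof}[Proof of Proposition~\ref{Takagi prop}]
By polarization we may take $a=b$. The function $x_a$ is $\frac12$-H\"older, so the identity is a clock. We have $x_a(t)=\sum_ma_m2^{-m/2}e(2^mt)$, where
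$$e(t):=\operatorname{dist}(t,\bZ)=\frac14-\frac2{\pi^2}\sum_{j\ge1\text{ odd}}\frac{\cos2\pi jt}{j^2}.$$
For different $m$, the functions $e(2^m\,\cdot)$ have no nonzero frequency in common. Therefore
$$\int_\bS|\delta x_a(s,h)|^2\,ds=\sum_ma_m^22^{-m}\Delta(2^mh),\qquad\Delta(r):=\frac8{\pi^4}\sum_{j\ge1\text{ odd}}\frac{\sin^2\pi jr}{j^4}.$$
It follows that $(I|\delta x_a|^2)_n=\sum_{m\ge0}a_m^2c_{n-m}$, where $c_i:=\frac1{\log2}\int_{2^{-i-1}}^{2^{-i}}\Delta(r)r^{-2}\,dr$ for $i\in\bZ$. Since $\int_0^\infty r^{-2}\sin^2(\pi jr)\,dr=\pi^2j/2$, we get
$$\sum_{i\in\bZ}c_i=\frac4{\pi^2\log2}\sum_{j\ge1\text{ odd}}\frac1{j^3}=c_*.$$
The shift invariance of $L$ now gives $[x_a]_1=c_*L((a_m^2)_m)$.

The restriction of $x_a$ to a dyadic interval of length $2^{-l}$, rescaled to $[0,1]$, is an affine function plus $2^{-l/2}x_{(a_l,a_{l+1},\dots)}$. So $[x_a]$ increases by $2^{-l}[x_a]_1$ on each such interval. The claim follows by continuity.
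\end{proof}

\begin{proof}[Proof of Remark~\ref{limits}]
(a) The map $a\mapsto x_a$ is continuous from $\{0,1\}^{\mathbb N_0}$ to $C[0,1]$, and on this set $Q(x_a)=c\,c_*L(a)$. It is classical that $L$ is not Borel on this set, and we recall the argument. Otherwise, by the topological zero-one law, $L$ would be constant on a comeager set. The symmetry $a\mapsto1-a$ shows that the constant would be $1/2$. For a generic pair $(a,b)$, the sequences $a$, $ab$, and $a(1-b)$ all lie in that comeager set. This contradicts additivity.

(b) We use lacunary series of the kind that occur in Young's counterexample~\cite{Young}. Let $x$ and $y$ be the real and imaginary parts of $z(t):=\sum_{m\ge0}2^{-m/2}\exp(2\pi i2^mt)$. They are $\frac12$-H\"older, and $z(t)=\exp(2\pi it)+2^{-1/2}z(2t)$. When we expand $I(x,y)$ accordingly, the mixed terms vanish by orthogonality. By (A2),
$$I(x,y)=\pi+\tfrac12I\big(x(2\,\cdot),y(2\,\cdot)\big)=\pi+I(x,y),$$
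which is impossible.
\end{proof}

\end{document}
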